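\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22truemm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prob}[dfn]{Problem}
\newtheorem{prop}[dfn]{Proposition}

\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{A finite continuous field of Cuntz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every unital Kirchberg algebra $D$, in particular for every Cuntz algebra, we construct a unital continuous field over the Hilbert cube whose fibers are all isomorphic to $D$ and in which every isometry is a unitary. The field becomes trivial after tensoring with $\Oi$, so parametrized $KK$-theory does not detect it. It is locally purely infinite but not weakly purely infinite, which answers a question of Blanchard and Kirchberg in the negative. Fields of $D$ that are not weakly purely infinite exist over every strongly infinite dimensional compact metrizable space.
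\end{abstract}

\section{Introduction}

This paper asks whether continuous fields of the Cuntz algebras are determined by their topological invariants. Over a finite dimensional base space they are. M. Dadarlat proved that unital continuous fields of $\mathcal{O}_{n+1}$ over such a space are locally trivial \cite{D2}, so their classification is a problem in homotopy theory. Over a finite CW complex, T. Sogabe constructed an invariant of these fields in the Dadarlat--Pennig cohomology and showed that it vanishes exactly for the fields arising from vector bundles \cite{S}.

For a general compact metrizable space $X$, Kirchberg's theorem classifies the $\Oi$-stable unital separable continuous fields of Kirchberg algebras by $KK_X$-theory and the class of the unit (see \cite{Ki, G}). I. Hirshberg, M. R{\o}rdam and W. Winter showed that $\Oi$-stability passes from the fibers to the field if $\dim X<\infty$ (\cite{HRW}, see also \cite{BK}). They also constructed a field of UHF algebras over an infinite dimensional space which is not $\mathcal{Z}$-stable, but the case of purely infinite fibers was left open. Dadarlat found a non-trivial field of $\mathcal{O}_2$ over the Hilbert cube \cite{D3}. His example is detected by $K$-theory, and it does not decide whether $\Oi$-stability is automatic.

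The same problem arises in the theory of non-simple purely infinite C*-algebras. E. Kirchberg and M. R{\o}rdam introduced pure infiniteness and weak pure infiniteness \cite{KR1, KR2}, and E. Blanchard and Kirchberg introduced local pure infiniteness \cite{BK}. One has
$$\Oi\text{-stable}\Rightarrow\text{purely infinite}\Rightarrow\text{weakly purely infinite}\Rightarrow\text{locally purely infinite}.$$
A C*-algebra with Hausdorff primitive ideal space is locally purely infinite exactly when its simple quotients are purely infinite. Blanchard and Kirchberg proved that such an algebra is purely infinite if the space has finite dimension, and they raised the question of whether local pure infiniteness always implies pure infiniteness. For a unital field one can ask the weaker question of whether the unit is properly infinite (see \cite{BRR}, and \cite{B2} for fields of $\Oi$).

We answer these questions in the negative. For every unital Kirchberg algebra $D$, we construct a unital separable nuclear continuous field $A$ over the Hilbert cube $X$ such that
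$$A_x\cong D\ \text{ for all } x\in X,\qquad A\text{ is finite},\qquad A\otimes\Oi\cong C(X)\otimes D,$$
and $A$ is not weakly purely infinite (Theorem \ref{main}). The UCT is not assumed. This field is unitally $KK_X$-equivalent to the trivial field, and its pull-back to any finite dimensional compact metrizable space is trivial (Corollary \ref{phantom}). Fields of $D$ which are not weakly purely infinite exist over every strongly infinite dimensional compact metrizable space (Theorem \ref{sid}).

The proof has two independent parts. In Section 3 we construct a Hilbert $C(X)$-module $\cF$ on which $D$ acts modulo compact operators, and in which every element vanishes at some point of $X$. The base space is a convex set of states of $D$. This makes the search for a zero into a fixed point problem, which is solvable because the Hopf map is stably essential. The module is a noncommutative variant of Dixmier--Douady's non-trivial field of Hilbert spaces \cite{DD}. Modules without nowhere vanishing sections are also the source of finiteness in R{\o}rdam's example \cite{R2}, and the idea of using the Dixmier--Douady field to look for exotic fields of Cuntz algebras is due to Blanchard (cf.\ \cite{B2}).

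Section 4 contains the main technical result: such a module carries a unital representation of a continuous field with fibers $D$ (Theorem \ref{real}). We start from an algebra $M$ of paths of operators, which acts on $\cF$ and has $C(X)\otimes D$ as a quotient. The quotient map is homotopic to an embedding. Substituting a quasicentral approximate unit for the homotopy parameter, as in the work of D. Voiculescu \cite{V} and of A. Connes and N. Higson \cite{CH}, we obtain approximate endomorphisms of $M$ which are faithful modulo the kernel of the quotient map. The field is their generalized inductive limit in the sense of B. Blackadar and Kirchberg \cite{BlK}.

\section{Preliminaries}

\subsection{Notation and basic facts on $C(X)$-algebras}

All base spaces are compact and metrizable. A unital $C(X)$-algebra is a unital C*-algebra $A$ with a unital $*$-homomorphism from $C(X)$ into its center. We write $A_x=A/C_0(X\setminus\{x\})A$ for the fiber and $a_x$ for the image of $a\in A$. One has
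$$\|a_x\|=\inf\{\|fa\|\mid f\in C(X),\ f(x)=1\}.$$
Thus $x\mapsto\|a_x\|$ is upper semicontinuous, a $C(X)$-linear contraction is contractive on each fiber, and a $C(X)$-linear embedding is isometric on each fiber. We call $A$ a continuous field if all the functions $x\mapsto\|a_x\|$ are continuous.

For a Hilbert $C(X)$-module $\cE$, we denote by $\cE_x$ its fibers, and by $\LL(\cE)$ and $\K(\cE)$ the adjointable and the compact operators. Inner products are linear in the second variable. Pull-backs along a continuous map $\chi:Y\to X$ are denoted by $\chi^*A$ and $\chi^*\cE$.

For a C*-algebra $C$ we put $C_\infty=\prod_{\mathbb{N}}C/\bigoplus_{\mathbb{N}}C$, and regard $C$ as the subalgebra of constant sequences. We use the natural inclusions $C([0,1],C_\infty)\subset C([0,1],C)_\infty$ and $C_\infty\otimes\Oi\subset(C\otimes\Oi)_\infty$.

A unital C*-algebra is finite if all its isometries are unitaries. A C*-algebra is weakly purely infinite if there is $n$ such that $b\otimes 1_n$ is properly infinite for every non-zero positive element $b$ (see \cite{KR2}). A properly infinite element Cuntz dominates every positive element of the ideal it generates \cite[Proposition 3.5]{KR1}. So if $A$ is unital and weakly purely infinite, there is $n$ such that every full positive element $b\in A$ admits
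\begin{equation}\label{wpi}
c_1,\dots,c_n\in\overline{bA}\quad\text{with}\quad\sum_{i=1}^nc_i^*c_i=1.
\end{equation}
A unital C*-algebra $C\neq\C$ is purely infinite and simple if for each non-zero $b\in C$ there is $c\in C$ with $c^*b^*bc=1$. If it is also separable and nuclear, it is called a Kirchberg algebra, and then $C\cong C\otimes\Oi$ (see \cite{KP}). Throughout the paper, $D$ is a fixed unital Kirchberg algebra.

\begin{thm}[{\cite{B1, Bau, KS}}]\label{emb}
Let $C$ be a unital separable nuclear continuous field over $X$.

1) There is a unital $C(X)$-linear embedding $C\to C(X)\otimes\mathcal{O}_2$.

2) Every unital $C(X)$-linear $*$-homomorphism from $C$ to a quotient of a unital $C(X)$-algebra has a $C(X)$-linear completely positive contractive lift.
\end{thm}

We use Kasparov's groups $KK_X$, their exact sequences for $C(X)$-linearly semisplit extensions, and the identity $KK_X(C(X)\otimes D,T)=KK(D,T)$ (see \cite{Ka, Bau, D3}). A unital $C(X)$-linear $*$-homomorphism $\varphi:C\to T$ is called $X$-full if $\varphi_x(c)$ is full in $T_x$ for all $x\in X$ and all non-zero $c\in C_x$. We need the following special case of the classification of $*$-homomorphisms.

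\begin{thm}[{\cite{Ki, Ph, G}}]\label{cl}
Let $T$ be a unital separable $\Oi$-stable $C(X)$-algebra.

1) Every element of $KK(D,T)$ sending $[1_D]_0$ to $[1_T]_0$ is the class of a unital $*$-homomorphism.

2) Let $C$ be a unital separable nuclear continuous field over $X$. Two $X$-full unital $C(X)$-linear $*$-homomorphisms $C\to T$ with the same class in $KK_X(C,T)$ are asymptotically unitarily equivalent.
\end{thm}

\subsection{Two fixed point lemmas}

A Hilbert cube is a space homeomorphic to $[-1,1]^{\mathbb{N}}$. By Keller's theorem, every infinite dimensional metrizable compact convex subset of a locally convex space is a Hilbert cube. A space $Y$ is strongly infinite dimensional if it has a sequence of pairs $(Y_i^-,Y_i^+)$ of disjoint closed subsets such that $\bigcap_iL_i\neq\emptyset$ whenever each $L_i$ is a closed set separating $Y_i^-$ from $Y_i^+$. The Hilbert cube has this property. We refer to \cite{vM} for these facts. The next lemma is well known.

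\begin{lem}\label{coin}
Let $Y$ be strongly infinite dimensional and let $Z$ be a Hilbert cube. There is a continuous map $F:Y\to Z$ such that every continuous map $G:Y\to Z$ agrees with $F$ at some point.
\end{lem}
\begin{proof}
Let $Z=[-1,1]^{\mathbb{N}}$ and choose $F=(F_i)$ with $F_i=\pm1$ on $Y_i^\pm$. For $0<r<1$, the set $\{F_i=rG_i\}$ separates $Y_i^-$ from $Y_i^+$, so $F(y_r)=rG(y_r)$ for some $y_r\in Y$. Take an accumulation point of $y_r$ as $r\to1$.
\end{proof}

Let $\DD\subset\C$ be the closed unit disc, and define
$$h_0:\DD^2\ni(\lambda,\mu)\mapsto(\lambda\mu,\,|\lambda|-|\mu|)\in\C\times\mathbb{R}.$$
On $\partial(\DD^2)\cong S^3$, the map $h_0/|h_0|$ is the Hopf map up to homeomorphisms. None of its suspensions is null-homotopic (see \cite[Section 4.J]{H}).

\begin{lem}\label{hopf}
Let $Z$ be a Hilbert cube, and let $G:Z\times\DD^2\to Z$ and $h:Z\times\DD^2\to\C\times\mathbb{R}$ be continuous. Assume that $th+(1-t)h_0$ has no zero on $Z\times\partial(\DD^2)$ for $t\in[0,1]$. Then there is $(z,w)\in Z\times\DD^2$ with $G(z,w)=z$ and $h(z,w)=0$.
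\end{lem}
\begin{proof}
Let $Z=[-1,1]^{\mathbb{N}}$ and $Z_N=[-1,1]^N\times\{0\}\subset Z$. Let $G_N$ consist of the first $N$ coordinates of $G$, multiplied by $1-1/N$. The maps
$$Z_N\times\DD^2\ni(z,w)\mapsto\big(z-tG_N(z,w),\ th(z,w)+(1-t)h_0(w)\big)\in\mathbb{R}^{N+3}$$
have no zero on the boundary of the ball $Z_N\times\DD^2$. For $t=0$ the boundary map is the $N$-fold suspension of the Hopf map. Hence the map for $t=1$ has a zero $(z_N,w_N)$. Any accumulation point of these zeros is as required.
\end{proof}

\section{A Hilbert module without nowhere vanishing sections}

\subsection{The base space}

Fix a unital representation of $D$ on a separable Hilbert space $H\neq0$, and a unit vector $\kappa\in H$. For $u\in H$, put $\omega_u(d)=\langle u,du\rangle$. Let $S(D)$ be the state space of $D$, and let
$$Z:=\{(u,\omega)\in H\times S(D)\mid\omega-\omega_u\text{ is positive}\},$$
with the weak topology on $H$ and the weak$^*$ topology on $S(D)$. The inequalities $\|du\|^2\leq\omega(d^*d)$ defining $Z$ are closed convex conditions, and they imply $\|u\|\leq1$. So $Z$ is a metrizable compact convex set containing $\{0\}\times S(D)$, and hence a Hilbert cube.

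For $z=(u,\omega)\in Z$, let $L_z$ be the GNS space of $\omega-\omega_u$, with cyclic vector $\Omega_z$. The algebra $D$ acts on $H_z:=H\oplus L_z$, and the unit vector $\xi_z:=u\oplus\Omega_z$ induces the state $\omega$. For $a,a'\in D$ and $f,f'\in H$, the function
\begin{equation}\label{ip}
\langle a\xi_z+f,\,a'\xi_z+f'\rangle=\omega(a^*a')+\langle u,a^*f'\rangle+\langle a'^*f,u\rangle+\langle f,f'\rangle
\end{equation}
is jointly continuous in $z$ and $(a,a',f,f')$, where the latter variables carry the norm topology.

We want to solve the equation $a\xi_z+f=0$ for $z$, approximately and continuously in $(a,f)$. Define $\delta:D\times H\to[0,1]$ by
$$\delta(a,f):=\max\big\{0,\ \min\{\|a^{-1}\|^{-1},\ 1-\|a^{-1}f\|\}\big\}$$
if $a$ is invertible, and by $\delta(a,f):=0$ otherwise. This function is norm continuous, because $\|a^{-1}\|^{-1}$ tends to $0$ when $a$ approaches a non-invertible element.

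\begin{lem}\label{solve}
For $0<\varepsilon<1$, there is a continuous map $g:D\times H\to Z$ such that
$$\delta(a,f)=\varepsilon\quad\Longrightarrow\quad\|a\xi_{g(a,f)}+f\|^2\leq2\varepsilon(\|a\|^2+1).$$
\end{lem}
\begin{proof}
The inequality $\rho(a^*a)<\min\operatorname{Sp}(a^*a)+\varepsilon^2$ is solvable in $\rho\in S(D)$ for each $a$. It is open in $a$ and convex in $\rho$. A partition of unity on $D$ therefore gives a continuous family of solutions $\rho_a$. Put
$$u(a,f):=-\min\{1,\delta(a,f)/\varepsilon\}\,a^{-1}f$$
if $\delta(a,f)>0$, and $u(a,f):=0$ otherwise. Since $\|u\|\leq\min\{1,\delta/\varepsilon\}$, the map $u$ is norm continuous. Define
$$g(a,f):=\big(u,\ \omega_u+(1-\|u\|^2)\rho_a\big)\in Z,\qquad u=u(a,f).$$
Suppose $\delta(a,f)=\varepsilon$. Then $au+f=0$, so
$$\|a\xi_{g(a,f)}+f\|^2=(1-\|u\|^2)\,\rho_a(a^*a).$$
If $\|a^{-1}\|^{-1}=\varepsilon$, the second factor is at most $2\varepsilon^2$. Otherwise $1-\|u\|=\varepsilon$, and the first factor is at most $2\varepsilon$.
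\end{proof}

\subsection{Two obstructions}

In this subsection $X:=Z\times\DD$, which is a Hilbert cube. Put $c(\mu):=(1-|\mu|^2)^{1/2}$. By (\ref{ip}), the vector fields
\begin{equation}\label{dense}
X\ni x=(z,\mu)\mapsto c(\mu)a(x)\xi_z+f(x)\in H_z,\qquad a\in C(X,D),\ f\in C(X,H),
\end{equation}
have continuous inner products. Their completion is a countably generated Hilbert $C(X)$-module $\cH$, and the pointwise action gives a unital $*$-homomorphism $D\to\LL(\cH)$.

\begin{dfn}\label{F}
Let $v\in\cH\oplus C(X)$ be the unit vector field $v(z,\mu):=(c(\mu)\xi_z,\,\mu)$. We denote by $\cF$ the orthogonal complement of $v$ in $\cH\oplus C(X)$.
\end{dfn}

\begin{prop}\label{nosec}
Every element of $\cF$ vanishes at some point of $X$.
\end{prop}
\begin{proof}
Otherwise there is a unit vector field orthogonal to $v$. Approximating it, we find $\eta=(ca\xi+f,\nu)$, with $a,f$ as in (\ref{dense}) and $\nu\in C(X)$, such that the distance from $\eta(x)$ to $\C v(x)$ is at least $1/2$ for all $x$. Choose $R$ with
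$$R\geq2\|\nu\|,\qquad(R-\|a\|)/2\geq\max\{1,2\|f\|\}.$$
We regard $a,f,\nu$ as functions of $(z,\lambda,\mu)\in Z\times\DD^2$, and put $b:=c(\mu)(R\lambda+a)$. Then
\begin{equation}\label{far}
\|b\xi_z+f\|^2+|R\lambda\mu+\nu|^2=\|R\lambda v+\eta\|^2\geq1/4
\end{equation}
at every point. Fix $0<\varepsilon<1/2$ with $2\varepsilon(\|b\|^2+1)<1/4$, and let $g$ be given by Lemma \ref{solve}. We apply Lemma \ref{hopf} to
$$G:=g(b,f),\qquad h:=\big(\lambda\mu+\nu/R,\ \delta(b,f)-\varepsilon\big).$$

To check its assumption, suppose that the first coordinate of $th+(1-t)h_0$ vanishes at a point of $Z\times\partial(\DD^2)$. Then $|\lambda\mu|\leq1/2$. If $|\mu|=1$, then $b=0$, so both $\delta(b,f)-\varepsilon$ and $|\lambda|-|\mu|$ are negative. If $|\lambda|=1$, then $c(\mu)\geq1/2$, so $b$ is invertible with $\|b^{-1}\|^{-1}\geq(R-\|a\|)/2$. This gives $\delta(b,f)\geq1/2$, and both $\delta(b,f)-\varepsilon$ and $|\lambda|-|\mu|$ are positive. In either case the second coordinate of $th+(1-t)h_0$ is non-zero.

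We obtain a point at which $z=g(b,f)$, $\delta(b,f)=\varepsilon$ and $R\lambda\mu+\nu=0$. By Lemma \ref{solve}, this contradicts (\ref{far}).
\end{proof}

The second obstruction lives on $Z\times\{0\}$, where $\xi$ and the constant field $\kappa$ are unit vector fields in $\cH$.

\begin{prop}\label{two}
Let $Y$ be strongly infinite dimensional. There is a continuous map $\chi:Y\to Z\times\{0\}\subset X$ such that every $\eta\in\chi^*\cH$ satisfies $\eta(y)\in\C\xi_{\chi(y)}\cup\C\kappa$ for some $y\in Y$.
\end{prop}
\begin{proof}
Identify $Z\times\{0\}$ with $Z$, and let $F=(\chi,t):Y\to Z\times[0,1]$ be given by Lemma \ref{coin}. Suppose that $\eta$ violates the conclusion. By compactness, the distance from $\eta(y)$ to $\C\xi_{\chi(y)}\cup\C\kappa$ is bounded away from zero. So we may assume $\eta=a_0\xi+f_0$ with $a_0\in C(Y,D)$ and $f_0\in C(Y,H)$. Define $\zeta\in\chi^*\cH$ by
$$\zeta:=\begin{cases}(1-2t)\xi+2t\eta&\text{where }t\leq1/2,\\(2-2t)\eta+(2t-1)\kappa&\text{where }t\geq1/2.\end{cases}$$
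It vanishes nowhere. It has the form $\zeta=a\xi+f$ with $a\in C(Y,D)$ and $f\in C(Y,H)$, where $(a,f)=(1,0)$ on $\{t=0\}$ and $(a,f)=(0,\kappa)$ on $\{t=1\}$.

Fix $0<\varepsilon<1$ with $2\varepsilon(\|a\|^2+1)<\min_y\|\zeta(y)\|^2$, and let $g$ be given by Lemma \ref{solve}. Let $r:\mathbb{R}\to[0,1]$ be the nearest point retraction. By the choice of $F$, there is a point $y\in Y$ at which
$$\chi=g(a,f),\qquad t=r\big(t+\delta(a,f)-\varepsilon\big).$$
Since $\delta(1,0)=1$ and $\delta(0,\kappa)=0$, the second equation excludes $t(y)=0$ and $t(y)=1$. Hence $\delta(a(y),f(y))=\varepsilon$, and Lemma \ref{solve} contradicts the choice of $\varepsilon$.
\end{proof}

\section{Continuous fields acting on a given Hilbert module}

The aim of this section is Theorem \ref{real}. Here $X$ is an arbitrary compact metrizable space.

\begin{dfn}\label{adm}
A countably generated Hilbert $C(X)$-module $\cF$ with infinite dimensional fibers is called $D$-admissible if there are a countably generated Hilbert $C(X)$-module $\cK$ and unital $*$-homomorphisms $\theta:D\to\LL(\cK)$ and $\sigma:D\to\LL(\cF\oplus\cK)$ such that
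$$\sigma(d)P-\theta(d)P\in\K(\cF\oplus\cK),\qquad d\in D,$$
where $P$ is the projection onto $\cK$.
\end{dfn}

\begin{thm}\label{real}
Let $\cF$ be $D$-admissible. There are a unital separable nuclear continuous field $A$ over $X$ and a unital $C(X)$-linear $*$-homomorphism $\Pi:A\to\LL(\cF)$ with the following properties.

1) $A_x\cong D$ for every $x\in X$.

2) There is a $C(X)$-linear isomorphism $A\otimes\Oi\cong C(X)\otimes D$.

3) For every positive contraction $h\in\K(\cF)$, there are positive contractions $a_k\in A$ with $\Pi(a_k)\zeta\to h\zeta$ for all $\zeta\in\cF$.
\end{thm}

\subsection{The path algebra $M$}

Fix $\cK,\theta,\sigma,P$ as in Definition \ref{adm}. Put $Q:=1-P$, $\cE:=\cF\oplus\cK$, $K:=\K(\cE)$ and $B:=C(X)\otimes D$. We extend $\sigma$ and $\theta$ to $B$ by $C(X)$-linearity. Note that $P$ commutes with $\sigma(B)$ modulo $K$.

Let $E:=\sigma(B)+K$. Since $D$ is unital and simple and $\cE_x$ is infinite dimensional, we have $\sigma_x(D)\cap\K(\cE_x)=0$. Thus $E$ is a split extension of $B$ by $K$, and $E_x$ acts faithfully on $\cE_x$. The latter makes the norm functions lower semicontinuous, so $E$ is a unital separable nuclear continuous field.

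Let $M$ be the unital $C(X)$-subalgebra of $C([0,1],E)$ consisting of the paths $a$ for which there is $b\in B$ with
$$a(0)=\sigma(b),\qquad a(t)-\sigma(b)\in K\quad(0\leq t\leq1),\qquad a(1)P=Pa(1)=\theta(b)P.$$
It has two unital $C(X)$-linear $*$-homomorphisms
$$p:M\ni a\mapsto b\in B,\qquad\pi:M\ni a\mapsto Qa(1)Q\in\LL(\cF).$$
The linear path from $\sigma(b)$ to $Q\sigma(b)Q+\theta(b)P$ defines a $C(X)$-linear unital completely positive section of $p$. The kernel of $p$ is
$$I=\{a\in C_0((0,1],K)\mid a(1)\in\K(\cF)\}.$$
In particular, $M$ is a separable nuclear continuous field. The ideal $I$ is the mapping cone of the inclusion of the full corner $\K(\cF)\subset K$. This inclusion is a $KK_X$-equivalence, so $I$ is $KK_X$-contractible and $p$ is a $KK_X$-equivalence.

The next lemma is a form of pure largeness in the sense of \cite{EK}.

\begin{lem}\label{large}
Let $x\in X$, and let $a\in M_x$ be positive with $\|p_x(a)\|>1$. Then there is $c\in M_x$ with $\|c\|\leq3$ and $c^*ac=1$.
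\end{lem}
\begin{proof}
We view $M_x$ as an algebra of paths of operators on $\cE_x$. Put $a':=\min\{a,1\}$. It is enough to find $c'\in M_x$ with $\|c'\|\leq2$ and $\|c'^*a'c'-1\|\leq1/2$. Indeed, then $c'^*ac'\geq1/2$, and $c:=c'(c'^*ac')^{-1/2}$ works.

As $D$ is purely infinite and simple, there are isometries $t_1,t_2\in D$ whose range projections are orthogonal and lie in the hereditary subalgebra generated by $(p_x(a)-1)_+$. They satisfy $p_x(a')t_i=t_i$. Let $c_0\in M_x$ be a contraction lifting $t_1$. Then $e:=1-c_0^*a'c_0$ is a positive contraction in $I_x$. Put $\varepsilon:=1/12$, and take a finite rank projection $r$ on $\cE_x$ with $\|(1-r)e(t)^{1/2}\|<\varepsilon$ for all $t$.

The map $d\mapsto Q\sigma_x(d)Q$ induces a unital, hence injective, $*$-homomorphism from $D$ to the Calkin algebra of $\cF_x$. So there is an orthonormal sequence $(\zeta_n)$ in $\cF_x$ with $\|\sigma_x(t_2t_2^*)\zeta_n-\zeta_n\|\to0$. The operators $a'(t)-a'(0)$ and $c_0(t)^*-c_0(0)^*$ form a norm compact set of compact operators. Therefore $(a'(t)-1)\zeta_n\to0$ and $c_0(t)^*\zeta_n\to0$ uniformly in $t$. Sending an orthonormal basis of $r\cE_x$ to vectors $\zeta_n$ with large indices, we obtain a partial isometry $W$ with range in $\cF_x$ such that
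$$W^*W=r,\qquad\|(a'(t)-1)W\|<\varepsilon,\qquad\|c_0(t)^*W\|<\varepsilon\qquad(0\leq t\leq1).$$
The path $c_1(t):=We(t)^{1/2}$ belongs to $I_x$, because $c_1(0)=0$ and $c_1(1)\in\K(\cF_x)$. We have $\|c_0^*a'c_1\|\leq2\varepsilon$ and $\|c_1^*a'c_1-e\|\leq2\varepsilon$. So $c':=c_0+c_1$ satisfies $\|c'^*a'c'-1\|\leq6\varepsilon=1/2$.
\end{proof}

\begin{lem}\label{jt}
There is a point-norm continuous path $(j_t)_{t\in[0,1]}$ of unital $C(X)$-linear $*$-homomorphisms $M\to B$ such that $j_0=p$ and $j_1$ is injective.
\end{lem}
\begin{proof}
Take a projection $r\in\Oi$, $r\neq0$, such that $r\Oi r$ contains $\mathcal{O}_2$ unitally. Then $[r]_0=0$. By Theorem \ref{emb}, there is a unital $C(X)$-linear embedding $\iota:C([0,1],E)\to C(X)\otimes\mathcal{O}_2$. We regard it as a map into $C(X)\otimes1_D\otimes r\Oi r\subset B\otimes\Oi$. For $a\in M$, let $a^t$ be the path $s\mapsto a(st)$. Put
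$$j'_t(a):=p(a)\otimes(1-r)+\iota(a^t)\in B\otimes\Oi.$$
We identify $B\otimes\Oi$ with $B$ by an isomorphism $D\otimes\Oi\to D$ whose $KK$-class is inverse to that of $d\mapsto d\otimes1$ (see \cite{Ph}).

The map $j'_1$ is injective. We have $j'_0=\beta\circ p$, where $\beta(b):=b\otimes(1-r)+\iota(\sigma(b))$. The second summand of $\beta$ factors through $C(X)\otimes\mathcal{O}_2$, so $KK_X(\beta)=KK_X(\id_B)$. By Theorem \ref{cl}, there is a continuous path of unitaries $(u_s)_{s\geq0}$ in $B$ with $\Ad u_s\circ\beta\to\id_B$. This gives a homotopy from $p$ to $\Ad u_0\circ j'_0$, which we follow by the homotopy $\Ad u_0\circ j'_t$.
\end{proof}

We fix such a path and write $j:=j_1$.

\subsection{Approximate endomorphisms of $M$}

\begin{prop}\label{Psi}
There are unital $C(X)$-linear completely positive maps $\psi_n:M\to M$ such that $\Psi:=(\psi_n)_n:M\to M_\infty$ is a $*$-homomorphism and the following hold.

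1) $\|p(\psi_n(a))-j(a)\|\to0$ for $a\in M$.

2) $\pi(\psi_n(a))\zeta\to\pi(a)\zeta$ for $a\in M$ and $\zeta\in\cF$.

3) $\Psi$ is homotopic to the inclusion $M\subset M_\infty$ through unital $C(X)$-linear $*$-homomorphisms.
\end{prop}
\begin{proof}
Let $E':=C^*(E,P)\subset\LL(\cE)$. An approximate unit of $\K(\cF)\oplus\K(\cK)$ is an approximate unit of $K$. Passing to convex combinations, we get an approximate unit $(k_n)$ of $K$ which commutes with $P$ and is quasicentral for $E'$. The positive contraction $k:=(k_n)_n\in K_\infty$ commutes with $E'$, and $ky=y$ for $y\in K$. For $r\in[0,1]$, define a unital $C(X)$-linear $*$-homomorphism
$$\gamma_r:C[0,1]\otimes E'\ni f\otimes y\mapsto f(1-rk)y\in E'_\infty.$$
It is point-norm continuous in $r$. For $G\in C([0,1],E')$ and $y\in K$, we have
\begin{equation}\label{gam}
\gamma_0(G)=G(1),\quad\gamma_r(G)-G(1)\in K_\infty,\quad\gamma_1(G)y=G(0)y,\quad\gamma_1\big(C_0((0,1],K)\big)=0,
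\end{equation}
as one checks on elementary tensors.

For $a\in M$ and $r\in[0,1]$, define $G^a_r,N^a\in C([0,1],E')$ by
$$G_r^a(t):=a(r)+\sigma(j_t(a))-\sigma(p(a)),\qquad N^a(t):=\theta(j_t(a))P.$$
Since $G^a_0(t)=\sigma(j_t(a))$, the maps $a\mapsto G_0^a$ and $a\mapsto N^a$ are $*$-homomorphisms. For general $r$, we have $G^a_r(0)=a(r)$ and $G_r^a(t)-\sigma(j_t(a))\in K$. Hence $a\mapsto G^a_r$ is a $*$-homomorphism modulo $C_0((0,1],K)$, and $a\mapsto\gamma_1(G_r^a)$ is a $*$-homomorphism by (\ref{gam}). Similarly, $G_1^aP-N^a$ and $PG_1^a-N^a$ lie in $C_0((0,1],K)$, so
$$\gamma_1(G_1^a)P=P\gamma_1(G_1^a)=\gamma_1(N^a).$$
It follows that the three paths
$$r\mapsto\gamma_r(G_0^a),\qquad r\mapsto\gamma_1(G_r^a),\qquad r\mapsto\gamma_1(G_1^a)Q+\gamma_{1-r}(N^a)\qquad(0\leq r\leq1)$$
can be concatenated in this order. Their concatenation $\Psi(a)$ defines a unital $C(X)$-linear $*$-homomorphism
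$$\Psi:M\to C([0,1],E'_\infty)\subset C([0,1],E')_\infty.$$
By (\ref{gam}), it satisfies
$$\Psi(a)(0)=\sigma(j(a)),\quad\Psi(a)(t)-\sigma(j(a))\in K_\infty,\quad\Psi(a)(1)P=P\Psi(a)(1)=\theta(j(a))P.$$
Choose $a'\in M$ with $p(a')=j(a)$. Then $\Psi(a)-a'$ is an element of $C_0((0,1],K_\infty)$ whose value at $1$ lies in $QK_\infty Q=\K(\cF)_\infty$. It is the sum of a linear path in $\K(\cF)_\infty$ starting at $0$ and an element of $C_0((0,1),K_\infty)$. So it belongs to $I_\infty$. Hence $\Psi(a)\in M_\infty$, and its image in $B_\infty$ is $j(a)$.

By Theorem \ref{emb}, $\Psi$ lifts to a sequence of $C(X)$-linear completely positive maps $\psi_n$. Since $\psi_n(1)\to1$, we may normalize them to be unital. We have just shown 1). For $y\in\K(\cF)$, (\ref{gam}) gives $\Psi(a)(1)y=\gamma_1(G_1^a)y=a(1)y$, and 2) follows.

For 3), carry out the same construction with the path $(j_{st})_{t\in[0,1]}$ for each $s\in[0,1]$. The resulting $*$-homomorphisms $M\to M_\infty$ are point-norm continuous in $s$. For $s=1$ we get $\Psi$. For $s=0$ the three paths are the constant path $a(0)$, the path $a$, and the constant path $a(1)$. Reparametrizing $[0,1]$ connects this map to the inclusion.
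\end{proof}

Put $C:=M\otimes\Oi$. For a completely positive map $\varphi$, we abbreviate $\varphi\otimes\id_{\Oi}$ to $\tilde\varphi$. The map $\tilde p$ is a unital $KK_X$-equivalence. By 1) of Theorem \ref{cl}, applied to the Kirchberg algebra $D\otimes\Oi$, its inverse is the class of a unital $C(X)$-linear $*$-homomorphism
$$s:B\otimes\Oi\to C.$$

\begin{lem}\label{uniq}
Let $G\subset C$ be finite and let $\varepsilon>0$. For every sufficiently large $n$, there is a unitary $u\in C$ with $\|\tilde\psi_n(d)-us(\tilde j(d))u^*\|<\varepsilon$ for all $d\in G$.
\end{lem}
\begin{proof}
We first find a separable algebra in which $\tilde\Psi:C\to M_\infty\otimes\Oi\subset C_\infty$ is $X$-full. For positive $a\in M$, define $f_a\in C(X)$ by $f_a(x):=\min\{1,(\|a_x\|-2)_+\}$. Since $j$ is isometric on fibers, 1) of Proposition \ref{Psi} gives $\|p(\psi_n(a))_x\|>1$ on the support of $f_a$ for large $n$. By Lemma \ref{large} and a partition of unity, there are finitely many $f_l\in C(X)_+$ and $c_l\in M$, depending on $n$, with
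$$\sum_lf_l=f_a,\qquad\|c_l\|\leq3,\qquad\Big\|\sum_lf_lc_l^*\psi_n(a)c_l-f_a\Big\|<1/n.$$
Let $S_l$ be the generating isometries of $\Oi$. The elements $\sum_lf_l^{1/2}c_l\otimes S_l$ have norm at most $3$. They define $c_a\in C_\infty$ with
$$\|c_a\|\leq3,\qquad c_a^*(\Psi(a)\otimes1)c_a=f_a.$$

Let $T_0\subset C_\infty$ be a separable C*-subalgebra containing $C$, the range of the homotopy in Proposition \ref{Psi}, and the elements $c_a$ for $a$ in a countable dense subset of $M_+$. Since $C$ is $\Oi$-stable, $C_\infty\cap T_0'$ contains $\Oi$ unitally. This copy and $T_0$ generate a separable $\Oi$-stable $C(X)$-algebra $T\subset C_\infty$. A positive element of $M_x$ of norm $4$ is approximated by elements $a_x$ with $a$ in the dense subset and $f_a(x)=1$. Since $\|c_a\|\leq3$, its image in $T_x$ is full. Every non-zero ideal of $C_x=M_x\otimes\Oi$ contains a non-zero positive element of $M_x\otimes1$. Hence $\tilde\Psi:C\to T$ is $X$-full.

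The map $s\circ\tilde j$ is also $X$-full, because $\tilde j_x$ is injective and $D\otimes\Oi$ is simple. Both maps have the $KK_X$-class of the inclusion $C\subset T$. For $\tilde\Psi$ this follows from 3) of Proposition \ref{Psi}, and for $s\circ\tilde j$ from Lemma \ref{jt} and the choice of $s$. By Theorem \ref{cl} they are approximately unitarily equivalent in $T$. Since unitaries of $C_\infty$ lift to sequences of unitaries, the lemma follows.
\end{proof}

\subsection{The inductive limit}

\begin{proof}[Proof of Theorem \ref{real}]
Fix dense sequences $(m_i)$ in $M$, $(d_i)$ in $C$ and $(\zeta_i)$ in $\cF$. We choose inductively finite sets $F_k=F_k^*\subset M$ and $G_k\subset C$, maps $\varphi_k$ among the $\psi_n$, and $*$-homomorphisms $\alpha_k=\Ad u_k\circ s\circ\tilde j:C\to C$ with unitaries $u_k\in C$. We write $\varphi_{l,k}:=\varphi_{k-1}\circ\dots\circ\varphi_l$ and $\varphi_{k,k}:=\id$, and similarly for $\alpha$. The conditions on the sets are as follows, where $F_0$ and $G_0$ are empty.
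\begin{itemize}
\item[(a)] $F_k$ contains $\varphi_{k-1}(F_{k-1})$ and the elements $\varphi_{l,k}(m_i)$ for $i,l\leq k$.
\item[(b)] $G_k$ contains $\tilde\varphi_{k-1}(G_{k-1})$, $\alpha_{k-1}(G_{k-1})$ and the elements $\tilde\varphi_{l,k}(d_i)$, $\alpha_{l,k}(d_i)$ for $i,l\leq k$.
\item[(c)] If $w\in F_{k-1}$ and $\|w_x\|\geq2$, then there is $c\in F_k$ with $\|c\|\leq3$ such that $w':=\varphi_{k-1}(w)c$ lies in $F_k$ and $\|(w'^*w'-1)_x\|<1/2$.
\end{itemize}
Once the sets are chosen, Proposition \ref{Psi} and Lemma \ref{uniq} provide $\varphi_k$ and $u_k$ such that, for $a,a'\in F_k$, $d\in G_k$ and $i\leq k$,
\begin{itemize}
\item[(d)] $\|\varphi_k(aa')-\varphi_k(a)\varphi_k(a')\|<2^{-k}$,
\item[(e)] $\|p(\varphi_k(a))-j(a)\|<2^{-k}$,
\item[(f)] $\|\pi(\varphi_k(a))\zeta_i-\pi(a)\zeta_i\|<2^{-k}$,
\item[(g)] $\|\tilde\varphi_k(d)-\alpha_k(d)\|<2^{-k}$.
\end{itemize}
Condition (c) can then be met at the next step. Indeed, if $w\in F_k$ and $\|w_x\|\geq2$, then $\|p(\varphi_k(w))_x\|>1$ by (e). Lemma \ref{large} gives an element $c$ that works at $x$, and hence near $x$. The set $\{x\mid\|w_x\|\geq2\}$ is compact, so finitely many $c$ suffice.

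\medskip
\emph{The algebra.} Put $\varphi_{k,\infty}(a):=(\varphi_{k,n}(a))_{n\geq k}\in M_\infty$, and let $A$ be the closure of $\bigcup_k\varphi_{k,\infty}(M)$. By (a), the sets $\varphi_{k,\infty}(F_k)$ increase and have dense union in $A$. By (a) and (d),
\begin{equation}\label{mult}
\|\varphi_{k,\infty}(aa')-\varphi_{k,\infty}(a)\varphi_{k,\infty}(a')\|\leq2^{1-k},\qquad a,a'\in F_k.
\end{equation}
So $A$ is a unital separable $C(X)$-subalgebra of $M_\infty$.

\medskip
\emph{The representation.} By (a) and (f), for $a\in F_k$ the sequence $\pi(\varphi_{k,n}(a))$ and its adjoint converge pointwise on $\cF$. By density, the same holds for $\pi(b_n)$ whenever $(b_n)_n$ represents an element $b\in A$. The limit $\Pi(b)$ defines a unital $C(X)$-linear $*$-homomorphism $\Pi:A\to\LL(\cF)$. Condition (f) also gives
$$\|\Pi(\varphi_{k,\infty}(m_l))\zeta_i-\pi(m_l)\zeta_i\|\leq2^{1-k},\qquad i,l\leq k.$$
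Hence $\Pi(\varphi_{k,\infty}(a))\zeta\to\pi(a)\zeta$ for all $a\in M$ and $\zeta\in\cF$. Applying this to the path $a(t)=th$ proves 3).

\medskip
\emph{The tensor product with $\Oi$.} By (b) and (g), we have $\|\tilde\varphi_{k,\infty}(d)-\alpha_{k,\infty}(d)\|\leq2^{1-k}$ for $d\in G_k$. By (b), the sets $\tilde\varphi_{k,\infty}(G_k)$ increase and have dense union in $A\otimes\Oi\subset C_\infty$. Likewise the sets $\alpha_{k,\infty}(G_k)$ increase and have dense union in $\varinjlim(C,\alpha_k)\subset C_\infty$. So these two subalgebras of $C_\infty$ coincide, and
$$A\otimes\Oi=\varinjlim\,(C,\alpha_k)\cong\varinjlim\,(B\otimes\Oi,\ \tilde j\circ\Ad u_k\circ s).$$
The connecting maps on the right have the $KK_X$-class of the identity, so they are approximately inner by Theorem \ref{cl}. Elliott's intertwining argument (see \cite[Section 2.3]{R1}) shows that the limit is isomorphic to $B\otimes\Oi\cong B$. All maps involved are $C(X)$-linear, and 2) follows. In particular, $A$ is nuclear. It is a continuous field because it embeds $C(X)$-linearly in $B$.

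\medskip
\emph{The fibers.} Let $b\in A$ with $\|b_x\|>2$. Take a large $k$ and $w\in F_k$ such that $\varphi_{k,\infty}(w)$ is close to $b$. Then $\|w_x\|\geq\|\varphi_{k,\infty}(w)_x\|\geq2$. Let $c,w'\in F_{k+1}$ be given by (c), and put $\hat c:=\varphi_{k+1,\infty}(c)$ and $\hat w:=\varphi_{k+1,\infty}(w')$. By (\ref{mult}),
$$\|b\hat c-\hat w\|\leq3\|b-\varphi_{k,\infty}(w)\|+2^{-k},\qquad\|(\hat w^*\hat w-1)_x\|\leq1/2+2^{-k}.$$
So $(\hat c^*b^*b\hat c)_x$ is invertible if $k$ is large and the approximation is close enough. Thus every non-zero $b'\in A_x$ admits $c'\in A_x$ with $c'^*b'^*b'c'=1$. By 3), $A_x$ acts irreducibly on the infinite dimensional space $\cF_x$, so $A_x\neq\C$. Hence $A_x$ is a Kirchberg algebra, and 2) gives $A_x\cong A_x\otimes\Oi\cong D$.
\end{proof}

\section{Examples and questions}

\subsection{Examples}

We return to $X=Z\times\DD$ and to the modules $\cH$ and $\cF$ of Section 3.

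\begin{lem}\label{isadm}
The module $\cF$ of Definition \ref{F} is $D$-admissible.
\end{lem}
\begin{proof}
It is countably generated, and its fibers are infinite dimensional because $H$ is. Let $\cK:=C(X,H)$, with the constant representation $\theta$ of $D$. In $\cH\oplus C(X)\oplus\cK$, consider the unit vector fields $v$, $e:=(0,1,0)$ and $\kappa':=(0,0,\kappa)$. The field $\kappa'$ is orthogonal to both $v$ and $e$. Let $U$ be the reflection exchanging $v$ and $\kappa'$, followed by the reflection exchanging $\kappa'$ and $e$. Then $U-1$ is compact and $Uv=e$. So $U$ restricts to a unitary from $v^\perp=\cF\oplus\cK$ onto $e^\perp=\cH\oplus\cK$. The representation $\sigma(d):=U^*(d\oplus\theta(d))U$ has the required property.
\end{proof}

From now on, $A$ and $\Pi$ denote the field and the representation which Theorem \ref{real} provides for this module.

\begin{lem}\label{nwpi}
Let $Y$ be strongly infinite dimensional, and let $\chi:Y\to X$ be as in Proposition \ref{two}. For every $n$, there is a full positive element $b\in A$ such that no $c_1,\dots,c_n\in\overline{b\,(\chi^*A)}$ satisfy $\sum_ic_i^*c_i=1$.
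\end{lem}
\begin{proof}
Take isometries $t_1,\dots,t_n\in D$ with orthogonal ranges, and put $\varepsilon:=1/(4n)$. Let $\Sigma\subset\cF$ consist of the orthogonal projections to $\cF$ of
$$(0,1),\qquad(c(\mu)t_i^*\xi,\,0),\qquad(t_i^*\kappa,\,0)\qquad(1\leq i\leq n).$$
Choose a positive contraction $h\in\K(\cF)$ with $\|(1-h)\zeta\|<\varepsilon$ for $\zeta\in\Sigma$. Each $h_x$ is a compact operator on an infinite dimensional space. By compactness of $X$, there is a finite set $\Sigma'\subset\cF$ such that the continuous function
$$x\mapsto\max_{\zeta\in\Sigma'}\big(\|\zeta(x)\|/2-\|(h\zeta)(x)\|\big)$$
is strictly positive. By 3) of Theorem \ref{real}, there is a positive contraction $a\in A$ such that $\Pi(a)$ has these two properties of $h$. The second shows that $a_x\geq1/2$ fails for every $x$. So $b:=(1/2-a)_+$ is non-zero in every fiber, and it is full because the fibers are simple.

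Suppose that $c_1,\dots,c_n$ as in the statement exist. The algebra $\chi^*A$ acts on $\chi^*\cF$, and we omit $\Pi$ from the notation. Since $\mu=0$ on $\chi(Y)$, the unit vector field $(0,1)$ belongs to $\chi^*\cF$. Write $c_i(0,1)=(\eta_i,\nu_i)$. Then
$$\sum_i\big(\|\eta_i(y)\|^2+|\nu_i(y)|^2\big)=1,\qquad y\in Y.$$
The element $\min\{1,2(1-a)\}$ acts as a unit on $b$, and hence as a left unit on the contractions $c_i$. So $\|c_i^*\zeta\|\leq2\|(1-a)\zeta\|<2\varepsilon$ for $\zeta\in\Sigma$. By the definition of $\Sigma$, this gives
$$|\nu_i|\leq2\varepsilon,\qquad|\langle\xi,t_i\eta_i\rangle|\leq2\varepsilon,\qquad|\langle\kappa,t_i\eta_i\rangle|\leq2\varepsilon$$
on $Y$. Therefore $\eta:=\sum_it_i\eta_i\in\chi^*\cH$ satisfies
$$\|\eta(y)\|^2\geq1-4n\varepsilon^2\geq3/4,\qquad|\langle\xi,\eta\rangle(y)|\leq1/2,\qquad|\langle\kappa,\eta\rangle(y)|\leq1/2$$
for all $y\in Y$. Thus $\eta(y)$ is never a scalar multiple of $\xi_{\chi(y)}$ or of $\kappa$, contrary to Proposition \ref{two}.
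\end{proof}

\begin{thm}\label{main}
For every unital Kirchberg algebra $D$, there is a unital separable nuclear continuous field $A$ over the Hilbert cube $X$ such that

1) $A_x\cong D$ for every $x\in X$,

2) $A\otimes\Oi\cong C(X)\otimes D$ as $C(X)$-algebras,

3) $A$ is finite,

4) $A$ is not weakly purely infinite.
\end{thm}
\begin{proof}
Statements 1) and 2) are part of Theorem \ref{real}.

For 3), suppose that $w\in A$ is an isometry with $r:=1-ww^*\neq0$. The function $x\mapsto\|r_x\|\in\{0,1\}$ is continuous and $X$ is connected, so $r_x\neq0$ for all $x$. Since $A_x$ is simple and acts unitally on $\cF_x$, we have $\Pi(r)_x\neq0$. By compactness there are $\eta_1,\dots,\eta_m\in\Pi(r)\cF$ without a common zero. The vector fields $\Pi(w)^i\eta_i$ are mutually orthogonal, so their sum vanishes nowhere. This contradicts Proposition \ref{nosec}.

For 4), apply Lemma \ref{nwpi} with $Y$ a Hilbert cube. Elements of $A$ satisfying (\ref{wpi}) would have images in $\chi^*A$ satisfying the same relation. So there is no $n$ for which (\ref{wpi}) is solvable for all full positive $b\in A$.
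\end{proof}

\begin{thm}\label{sid}
Let $D$ be a unital Kirchberg algebra, and let $Y$ be a strongly infinite dimensional compact metrizable space. There is a unital separable nuclear continuous field $A'$ over $Y$, with all fibers isomorphic to $D$ and with $A'\otimes\Oi\cong C(Y)\otimes D$, which is not weakly purely infinite.
\end{thm}
\begin{proof}
Take $A':=\chi^*A$. The elements $b$ of Lemma \ref{nwpi} are full in $A'$, and they violate (\ref{wpi}).
\end{proof}

\begin{cor}
There is a unital separable nuclear C*-algebra which is locally purely infinite, finite, and not weakly purely infinite.
\end{cor}
\begin{proof}
The algebra $A$ has Hausdorff primitive ideal space and purely infinite simple quotients. It is therefore locally purely infinite by \cite[Section 5]{BK}.
\end{proof}

\begin{cor}\label{phantom}
The field $A$ is not trivial. However, there is a $KK_X$-equivalence from $A$ to $C(X)\otimes D$ preserving the class of the unit, and $\chi^*A\cong C(Y)\otimes D$ for every continuous map $\chi:Y\to X$ from a finite dimensional compact metrizable space.
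\end{cor}
\begin{proof}
The trivial field is not finite. The unital inclusion $A\subset A\otimes\Oi\cong C(X)\otimes D$ is a $KK_X$-equivalence. A separable $C(Y)$-algebra with $\Oi$-stable fibers is $\Oi$-stable if $\dim Y<\infty$ (see \cite{HRW}). Hence $\chi^*A\cong\chi^*(A\otimes\Oi)\cong C(Y)\otimes D$.
\end{proof}

In particular, for $D=\mathcal{O}_{n+1}$ the invariant of \cite{S} vanishes on every pull-back of $A$ to a finite CW complex.

\subsection{Questions}

A unital field with properly infinite fibers becomes properly infinite after tensoring with a large matrix algebra \cite{BRR}. So $A$ cannot be stably finite, but we do not know whether the size of the matrices can be bounded for fields of Cuntz algebras.

\begin{prob}
Given $m\geq2$, is there a unital continuous field $A$ of $\mathcal{O}_2$ such that $\mathbb{M}_m(A)$ is finite?
\end{prob}

\begin{prob}
Does the converse of Theorem \ref{sid} hold? That is, if $Y$ is not strongly infinite dimensional, is every unital continuous field of Kirchberg algebras over $Y$ purely infinite?
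\end{prob}

\end{document}
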